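\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\FC}{\mathsf{FC}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Pl}{\mathbb{P}}

\title[An Undecidable Theory of Ideals]{Boolean Algebras of Size $\aleph_1$ have an Undecidable Theory of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in {\sf ZFC} that the theory of Boolean algebras of cardinality at most $\aleph_1$, with quantification over ideals, is undecidable. In fact, true second-order arithmetic reduces to it. This refutes a conjecture of Shelah from 1975, according to which Rabin's decidability theorem for countable algebras extends to all cardinalities below the continuum.

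One algebra is responsible: the algebra of subsets of $\omega\times\omega_1$ generated by the rows and the columns. We show that its theory is many-one equivalent to the full second-order theory of a set of size $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far one of the classical applications of Rabin's Tree Theorem extends into the uncountable. The \emph{ideal theory} of a class of Boolean algebras is its theory in the language with quantifiers over both elements and ideals. We show that the ideal theory of the algebras of size at most $\aleph_1$ is undecidable, whatever the value of the continuum.

Rabin \cite{rabin} proved that the ideal theory of the countable Boolean algebras is decidable. Shelah \cite{shelah} proved, under the Continuum Hypothesis, that the monadic theory of the real line is undecidable. Gurevich and Shelah \cite{gurevich-shelah} later removed the hypothesis. These undecidability proofs diagonalize over continuum many perfect sets, and so they leave room for decidability in smaller cardinalities. In the last conjecture of the introduction to \cite{shelah}, Shelah proposed the following.
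\begin{itemize}
\item[(S)] If $\lambda\le 2^{\aleph_0}$, then the ideal theory of the Boolean algebras of cardinality less than $\lambda$ is decidable.
\end{itemize}
He singled out the case $\lambda=\aleph_2\le 2^{\aleph_0}$.

We show that (S) fails for every $\lambda\ge\aleph_2$, that is, in every case not covered by Rabin's theorem. Let $\Pl$ be the algebra of subsets of $\omega\times\omega_1$ generated by the rows and the columns. Our main theorem says that the ideal theory of $\Pl$ is exactly as complicated as full second-order logic over a set of size $\aleph_1$.

By Stone duality, ideal theories are first-order theories of lattices of open sets. For the Euclidean plane, such a lattice was shown to be undecidable by Grzegorczyk \cite{grzegorczyk}. See \cite{hjrt} for a systematic study. The codings available in the plane use connected sets, of which a Stone space has no non-trivial ones. The closest earlier result is the undecidability of the ideal theory of \emph{all} Boolean algebras, with no bound on the cardinality; see Heindorf \cite{heindorf} and Weese's survey \cite{weese}. We were not able to consult these two texts, so we cannot say how small the algebras in their constructions can be made. We know of no source that records (S) as settled, and of none that contains the lower bounds proved here.

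The method gives two further results. First, true second-order arithmetic reduces to the ideal theory of \emph{every} class with a member that maps onto $\Pl$. This covers the classes in (S) and each uncountable free algebra. We prove it in Section~\ref{sec:classes}.

Secondly, we obtain undecidability for many free products, among them the clopen algebra of the Tychonoff plank. This is the subject of Section~\ref{sec:free}.

\subsection*{Sources of the Argument}
The pigeonhole step in Lemma~\ref{lem:link} is the classical reason why the deleted Tychonoff plank is not normal; compare Kat\v{e}tov \cite{katetov}. Almost disjoint coding and the passage from graphs to second-order logic in Lemma~\ref{lem:so} are standard devices. Our contribution is to use the failure of normality as a definable incidence relation, and to show that the structures obtained in this way have enough sets.

\section{Preliminaries}

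We work in {\sf ZFC}. A \emph{Boolean space} is a compact Hausdorff space with a base of clopen sets. If $X$ is the Stone space of $\mathbb{A}$, then the lattice of ideals of $\mathbb{A}$ is isomorphic to the lattice $\Op(X)$ of open subsets of $X$. The elements of $\mathbb{A}$ correspond to the complemented members of this lattice. So we may identify the ideal theory of $\mathbb{A}$ with the first-order theory of $\Op(X)$.

Free products $\mathbb{A}\otimes\mathbb{B}$ correspond to products of spaces, and homomorphic images correspond to closed subspaces. If $F\subseteq X$ is closed, then $\Op(F)$ is isomorphic to the interval above $X\setminus F$ in $\Op(X)$. Thus we can relativize sentences to closed subspaces.

The coatoms of $\Op(X)$ are the complements of points. Hence the language of $\Op(X)$ lets us quantify over points and speak of membership. It also lets us quantify over discrete subspaces. Indeed, a discrete subspace is open in its closure, and so it is the difference of two open sets. By compactness, a discrete subspace is finite iff it is closed. So finiteness of discrete subspaces is expressible too.

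We write $B\subseteq^*B'$ if $B\setminus B'$ is finite, and $B=^*B'$ if this holds in both directions. Two sets are \emph{almost disjoint} if their intersection is finite.

Graphs are non-empty, undirected and without loops. A \emph{Henkin structure} consists of a domain, a binary relation $R$ on it, and a family of subsets of the domain, which we call \emph{admissible}. The set quantifiers of a monadic sentence range over the admissible sets. For a graph $G$, we write $G^{\sf full}$ for the Henkin structure on $G$ in which all sets of vertices are admissible.

For an infinite cardinal $\kappa$, let $\SO(\kappa)$ be the set of sentences of pure second-order logic that are true, under the full semantics, in a set of size $\kappa$. Since an infinite set carries a pairing, we may assume that all relation variables are unary or binary. The theory $\SO(\aleph_0)$ is many-one equivalent to true second-order arithmetic.

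Let $\FC(\kappa)$ be the algebra of finite and cofinite subsets of $\kappa$. Its Stone space is the one-point compactification of the discrete space $\kappa$. The algebra from the introduction is
\[
\Pl\cong\FC(\omega)\otimes\FC(\omega_1).
\]
It has cardinality $\aleph_1$. We can now state our main result.

\begin{theorem}\label{thm:main}
The ideal theory of $\Pl$ is many-one equivalent to $\SO(\aleph_1)$.
\end{theorem}

\section{Linked Sets and Graphs}

Let $X$ be a Boolean space and let $E\subseteq X$ be open. For $B,C\subseteq X$, we write $B\perp_E C$ if there are open sets $U\supseteq B$ and $V\supseteq C$ with
\[
U\cap V\cap E=\varnothing.
\]
Otherwise we write $B\bowtie_E C$ and say that $B$ and $C$ are \emph{$E$-linked}. We omit $E$ when $E=X$. A \emph{discrete pair} is a pair of disjoint sets whose union is a discrete subspace.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
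\item The relation $\perp_E$ is symmetric. It is preserved when we shrink $E$ or either argument.
\item If $B\perp_E C$ and $B'\perp_E C$, then $(B\cup B')\perp_E C$.
\item Suppose $(B,C)$ is a discrete pair, and $B$ is finite or consists of isolated points of $X$. Then $B\perp C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is immediate. For the second, witnesses $U,V$ and $U',V'$ give the witnesses $U\cup U'$ and $V\cap V'$. In the third, neither of $B$ and $C$ meets the closure of the other. If $B$ is finite, we take a clopen $U\supseteq B$ that misses $C$, and we let $V$ be its complement. If $B$ consists of isolated points, we take $U=B$ and $V=X\setminus\overline{B}$.
\end{proof}

A \emph{code} in $X$ is a triple $\pi=(I,J,E)$, where $(I,J)$ is a discrete pair and $E$ is open. We fix a code. By Lemma~\ref{lem:basic}, a finite change to a subset of $I$ does not affect its links to subsets of $J$, with respect to any open set.

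We call an infinite $B\subseteq I$ \emph{pure} if all infinite subsets of $B$ are $E$-linked to $J$, and all of them are $E$-linked to the same subsets of $J$. A \emph{block} is a pure set $B$ such that $B'\subseteq^*B$ for every pure $B'$ with $B\cap B'$ infinite. Both notions are invariant under $=^*$. Any two blocks are either almost equal or almost disjoint.

We define a Henkin structure $\M(\pi)$, possibly empty, as follows.
\begin{enumerate}
\item Its elements are the blocks modulo $=^*$.
\item We put $B\mathrel{R}B'$ iff $B\neq^*B'$ and there is a $C\subseteq J$ such that $B\bowtie_E C$ and every subset of $C$ that is $E$-linked to $B$ is also $E$-linked to $B'$.
\item Its admissible sets are the sets $\{B\mid B\bowtie_{E'}C\}$, where $E'$ is any open set and $C\subseteq J$.
\end{enumerate}
All of this is expressible in $\Op(X)$, uniformly in $X$ and $\pi$. So, from a monadic sentence $\psi$, we can compute a lattice formula that expresses $\M(\pi)\models\psi$.

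For a graph $G$ with vertex set $P$, let $Q_G$ consist of the edges $\{p,p'\}$ of $G$ together with the singletons $\{p\}$, for $p\in P$. The next lemma tells us how to recognize a code for $G$.

\begin{lemma}\label{lem:coding}
Let $\pi=(I,J,E)$ be a code and let $G$ be a graph with vertex set $P$. Let $(a_p)_{p\in P}$ be pairwise almost disjoint infinite subsets of $I$, and let $(J_q)_{q\in Q_G}$ be pairwise disjoint subsets of $J$. Let $\Nul$ be an ideal of subsets of $J$ that contains none of the $J_q$. Put $J(p)=\bigcup_{q\ni p}J_q$. Suppose that:
\begin{enumerate}
\item[(a)] for all $p$, all infinite $B\subseteq a_p$ and all $C\subseteq J$, we have $B\bowtie_E C$ iff $C\cap J(p)\notin\Nul$;
\item[(b)] if $B\subseteq I$ is almost disjoint from every $a_p$, then $B\perp_E J$.
\end{enumerate}
Then $\M(\pi)\cong G^{\sf full}$.
\end{lemma}

\begin{proof}
By (a), each $a_p$ is pure. Let $B$ be any pure set. By (b), every infinite subset of $B$ has infinite intersection with some $a_p$. There cannot be two vertices $p\ne p'$ with $B\cap a_p$ and $B\cap a_{p'}$ both infinite. For, by (a), the first set would be $E$-linked to $J_{\{p\}}$ and the second would not. So there is exactly one $p$ with $B\cap a_p$ infinite, and $B\setminus a_p$ must be finite. It follows that the blocks are, up to $=^*$, precisely the $a_p$.

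Suppose $q=\{p,p'\}$ is an edge. Then $J_q\subseteq J(p)\cap J(p')$. So, by (a), the set $C=J_q$ witnesses $a_p\mathrel{R}a_{p'}$. Conversely, suppose $C$ witnesses $a_p\mathrel{R}a_{p'}$. Then $p\neq p'$. The set $C\cap J(p)$ is $E$-linked to $a_p$, and hence to $a_{p'}$. Thus $J(p)\cap J(p')\neq\varnothing$. Since the $J_q$ are pairwise disjoint, $\{p,p'\}$ is an edge.

Finally, let $S\subseteq P$ and put $C=\bigcup_{p\in S}J_{\{p\}}$. By (a), we have $a_p\bowtie_E C$ iff $p\in S$. So every set is admissible.
\end{proof}

We call a Henkin structure \emph{ample} if every subset of its domain of size at most $\aleph_1$ is admissible.

\begin{lemma}\label{lem:so}
Let $k\in\{0,1\}$. There are a graph $G_k$ of size $\aleph_k$ and a computable map $\varphi\mapsto\varphi_k$, from sentences of pure second-order logic to monadic sentences, such that:
\begin{enumerate}
\item if $\varphi\in\SO(\aleph_k)$, then $G_k^{\sf full}\models\varphi_k$;
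\item if $\varphi_k$ holds in some ample structure, then $\varphi\in\SO(\aleph_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G_k$ has a vertex for each $\alpha<\omega_k$ and two further vertices $(\alpha,\beta,0)$ and $(\alpha,\beta,1)$ for all $\alpha,\beta<\omega_k$. We join $\alpha$ to $(\alpha,\beta,0)$, we join $(\alpha,\beta,0)$ to $(\alpha,\beta,1)$, and we join $(\alpha,\beta,1)$ to $\beta$.

The sentence $\varphi_k$ says that there are sets $D\ne\varnothing$, $D_0$ and $D_1$ with the following properties.
\begin{enumerate}
\item[(i)] Each $x\in D_0$ has a unique $R$-successor $f(x)$ in $D$. It also has a unique $R$-successor in $D_1$, which in turn has a unique $R$-successor $g(x)$ in $D$. The map $x\mapsto(f(x),g(x))$ is a bijection from $D_0$ to $D\times D$. We use it to read subsets of $D_0$ as binary relations on $D$.
\item[(ii)] Some such relation is a linear order of $D$ without a greatest element, in which every non-empty set has a least element. If $k=0$, this order has no limit elements. If $k=1$, each limit element is the supremum of a set of order type $\omega$, but no set of order type $\omega$ is cofinal.
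\item[(iii)] The sentence $\varphi$ holds when its individual variables range over $D$, its unary variables over subsets of $D$, and its binary variables over subsets of $D_0$.
\end{enumerate}
Here ``of order type $\omega$'' abbreviates ``non-empty, and without a greatest element or a limit element in the induced order''. The first claim of the lemma is now clear.

Suppose $\varphi_k$ holds in an ample structure. All countable sets are admissible, so the order in (ii) is a genuine well-order and the statements about sets of type $\omega$ have their intended meaning. Hence the order has type $\omega_k$. Therefore $D$ and $D_0$ have size $\aleph_k$, and all their subsets are admissible. So (iii) says that $\varphi$ is true in $D$ under the full semantics.
\end{proof}

\section{Coding in Planks}

Let $Y$ be a Boolean space with distinct isolated points $y_\alpha$, for $\alpha<\omega_1$. Suppose that $y\in Y$ is a point each of whose neighborhoods contains all but countably many of the $y_\alpha$. We call the space $(\omega+1)\times Y$ a \emph{plank}. Its \emph{column points} and \emph{row points} are, respectively,
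\[
c_n=(n,y)\quad(n<\omega)\qquad\text{and}\qquad r_\alpha=(\omega,y_\alpha)\quad(\alpha<\omega_1).
\]
The set of column points and the set of row points form a discrete pair. The points $(n,y_\alpha)$, for $n<\omega$, are isolated.

If $Y$ has no points other than $y$ and the $y_\alpha$, we speak of the \emph{basic plank}. This is the Stone space of $\Pl$.

For an open set $E$ and a set $B$ of column points, we put
\[
E_\alpha(B)=\{n\mid c_n\in B\text{ and }(n,y_\alpha)\in E\}.
\]

\begin{lemma}\label{lem:link}
In a plank, let $B$ be a set of column points and $C$ a set of row points. Then $B\bowtie_E C$ iff there are uncountably many $r_\alpha\in C$ for which $E_\alpha(B)$ is infinite.
\end{lemma}

\begin{proof}
Let $T$ be the set of $\alpha$ such that $r_\alpha\in C$ and $E_\alpha(B)$ is infinite.

Suppose $T$ is uncountable, and let $U\supseteq B$ and $V\supseteq C$ be open. For $\alpha\in T$, the set $V$ contains $(n,y_\alpha)$ for all but finitely many $n$. So we can pick $n_\alpha\in E_\alpha(B)$ with $(n_\alpha,y_\alpha)\in V$. Some $n$ equals $n_\alpha$ for uncountably many $\alpha\in T$. Since $c_n\in U$, we have $(n,y_\alpha)\in U$ for all but countably many $\alpha$. Hence $U\cap V\cap E\neq\varnothing$.

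Suppose $T$ is countable. We list it without repetitions as a finite or infinite sequence $\alpha_0,\alpha_1,\ldots$\,. For $r_\alpha\in C$, we define a finite set $N_\alpha\subseteq\omega$. If $\alpha=\alpha_i$, then $N_\alpha=\{0,\ldots,i\}$. If $\alpha\notin T$, then $N_\alpha=E_\alpha(B)$. The sets
\[
U=\bigcup_{c_n\in B}\{n\}\times\bigl(Y\setminus\{y_{\alpha_i}\mid i<n\}\bigr),
\qquad
V=\bigcup_{r_\alpha\in C}\bigl((\omega+1)\setminus N_\alpha\bigr)\times\{y_\alpha\}
\]
are open neighborhoods of $B$ and $C$. A point of $U\cap V\cap E$ would have the form $(n,y_\alpha)$ with $n\in E_\alpha(B)\setminus N_\alpha$. Then $\alpha=\alpha_i$ for some $i<n$, so the point would not be in $U$. Thus $B\perp_E C$.
\end{proof}

\begin{lemma}\label{lem:all-graphs}
For every plank and every graph $G$ of size at most $\aleph_1$, there is a code $\pi$ in the plank with $\M(\pi)\cong G^{\sf full}$.
\end{lemma}

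\begin{proof}
Let $I$ be the set of column points and $J$ the set of row points. A countably infinite set carries continuum many pairwise almost disjoint infinite subsets. So we can choose such subsets $a_p\subseteq I$, one for each vertex $p$. We partition $J$ into uncountable sets $J_q$, for $q\in Q_G$, and put
\[
E=\{(n,y_\alpha)\mid r_\alpha\in J_q\text{ and }c_n\in a_p,\text{ for some }q\in Q_G\text{ and }p\in q\}.
\]
This set consists of isolated points, so it is open.

If $B\subseteq a_p$ is infinite, then $E_\alpha(B)$ is infinite precisely when $r_\alpha\in J(p)$. If $B\subseteq I$ is almost disjoint from every $a_p$, then each $E_\alpha(B)$ is finite. By Lemma~\ref{lem:link}, the hypotheses of Lemma~\ref{lem:coding} hold, with $\Nul$ the ideal of countable subsets of $J$.
\end{proof}

In order to eliminate the parameter $\pi$, we also need information about the codes that we did not design.

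\begin{lemma}\label{lem:ample}
For every code $\pi$ in the basic plank, the structure $\M(\pi)$ is ample.
\end{lemma}

\begin{proof}
Let $\pi=(I,J,E)$. We write $Z^{\sf col}$ and $Z^{\sf row}$ for the sets of column points and of row points in $Z$. We claim that, for countable $B\subseteq I$ and any open $E'$,
\begin{equation}\label{eq:reduce}
B\bowtie_{E'}J\quad\text{iff}\quad B^{\sf col}\bowtie_{E'}J^{\sf row}.
\end{equation}
Every point of the basic plank is an isolated point, a column point, a row point, or the corner $(\omega,y)$. By Lemma~\ref{lem:basic}, we may remove the isolated points and the corner from both $B$ and $J$. We have $B^{\sf col}\perp J^{\sf col}$, since the sets $\{n\}\times Y$ are open and pairwise disjoint. In the same way, $B^{\sf row}\perp J^{\sf row}$. Finally, $B^{\sf row}\perp J^{\sf col}$ by Lemma~\ref{lem:link}, since $B^{\sf row}$ is countable. Now \eqref{eq:reduce} follows from Lemma~\ref{lem:basic}.

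By \eqref{eq:reduce}, a countable subset of $I$ without column points is not $E$-linked to $J$. So a pure set has only finitely many members that are not column points. Hence each element of $\M(\pi)$ is represented by a block that consists of column points. Moreover, if $\M(\pi)$ is non-empty, then $J^{\sf row}$ is uncountable, by \eqref{eq:reduce} and Lemma~\ref{lem:link}.

Let $S$ be a set of at most $\aleph_1$ elements of $\M(\pi)$. We choose such representatives $b_s$, for $s\in S$, and pairwise disjoint uncountable sets $K_s\subseteq J^{\sf row}$. We put
\[
E'=\{(n,y_\alpha)\mid c_n\in b_s\text{ and }r_\alpha\in K_s,\text{ for some }s\in S\}.
\]
Let $b$ be any block consisting of column points. If $r_\alpha\in K_s$, then $E'_\alpha(b)$ is infinite iff $b\cap b_s$ is infinite, that is, iff $b=^*b_s$. For all other $\alpha$, the set $E'_\alpha(b)$ is empty. By \eqref{eq:reduce} and Lemma~\ref{lem:link}, we have $b\bowtie_{E'}J$ iff $b$ represents an element of $S$. Thus $S$ is admissible.
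\end{proof}

\section{Proof of the Main Theorem}

We put the lemmas together to obtain Theorem~\ref{thm:main}.

\begin{proof}
Let $X$ be the basic plank. Given a sentence $\varphi$ of pure second-order logic, we compute a lattice sentence $\varphi^\star$ that says: there is a code $\pi$ with $\M(\pi)\models\varphi_1$. We have the following implications.
\begin{enumerate}
\item If $\varphi\in\SO(\aleph_1)$, then $G_1^{\sf full}\models\varphi_1$ (by Lemma~\ref{lem:so}).
\item If $G_1^{\sf full}\models\varphi_1$, then $\Op(X)\models\varphi^\star$ (by Lemma~\ref{lem:all-graphs}).
\item If $\Op(X)\models\varphi^\star$, then $\varphi_1$ holds in an ample structure (by Lemma~\ref{lem:ample}).
\item If $\varphi_1$ holds in an ample structure, then $\varphi\in\SO(\aleph_1)$ (by Lemma~\ref{lem:so}).
\end{enumerate}
So $\varphi\mapsto\varphi^\star$ reduces $\SO(\aleph_1)$ to the ideal theory of $\Pl$.

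For the opposite reduction, let $D$ be a set of size $\aleph_1$. We take any countably infinite $N\subseteq D$ and any $e\in N$. We topologize both $N$ and $D$ as one-point compactifications of discrete sets, with $e$ as the point at infinity. Then $N\times D$ is homeomorphic to $X$. Second-order logic over $D$ expresses that $N$ is countably infinite, and that a binary relation is an open subset of $N\times D$. This gives a computable translation of the theory of $\Op(X)$ into $\SO(\aleph_1)$.
\end{proof}

\begin{remark}
Both factors of $\Pl$ have decidable ideal theories. Indeed, the lattice of ideals of $\FC(\kappa)$ is interpretable in the power set algebra of $\kappa$ with a predicate for the finite sets, and this structure is decidable \cite{feferman-vaught}. Thus free products do not preserve decidability.

The example also has the least possible Cantor--Bendixson rank. The second derivative of the basic plank is a single point. A Boolean space whose first derivative is finite is a finite sum of finite spaces and one-point compactifications of discrete sets. Its lattice of open sets is a finite product of decidable lattices, and so it is decidable.
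\end{remark}

\begin{remark}
The Continuum Hypothesis is expressible in second-order logic over a set of size $\aleph_1$. It says that some binary relation has all subsets of some countably infinite set among its sections. Hence a single sentence about the ideals of $\Pl$ is equivalent, over {\sf ZFC}, to the Continuum Hypothesis.
\end{remark}

\section{The Case of Classes}\label{sec:classes}

The theory of a class can be much simpler than the theory of one of its members. In this section we show that a high lower bound survives in every class that contains $\Pl$.

\begin{theorem}\label{thm:classes}
Let $\mathcal{K}$ be a class of Boolean algebras, some member of which has $\Pl$ as a homomorphic image. Then true second-order arithmetic is many-one reducible to the ideal theory of $\mathcal{K}$.
\end{theorem}

We have no analogue of Lemma~\ref{lem:ample} for arbitrary spaces. Instead, we isolate a first-order property of planks that guarantees codes for all countable graphs. We call a Boolean space \emph{rich} if it has a discrete pair $(I,J)$ such that:
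\begin{enumerate}
\item[(R1)] $I$ is infinite, $I\bowtie J$, and every infinite subset of $I$ is linked to the same subsets of $J$ as $I$ is;
\item[(R2)] every subset of $J$ that is linked to $I$ has two disjoint subsets that are linked to $I$;
\item[(R3)] $C\perp C'$, for all disjoint $C,C'\subseteq J$.
\end{enumerate}
Richness is expressed by a lattice sentence. Every plank is rich, with $I$ the set of column points and $J$ the set of row points. Indeed, by Lemma~\ref{lem:link}, an infinite subset of $I$ is linked to exactly the uncountable subsets of $J$. This gives (R1) and (R2). The pairwise disjoint open sets $(\omega+1)\times\{y_\alpha\}$ give (R3).

\begin{lemma}\label{lem:rich}
For every rich space and every countable graph $G$, there is a code $\pi$ in the space with $\M(\pi)\cong G^{\sf full}$.
\end{lemma}

\begin{proof}
Let $(I,J)$ witness richness. By repeated use of (R2), we find pairwise disjoint sets $J_q\subseteq J$, for $q\in Q_G$, each linked to $I$. Let $J'$ be their union. By Lemma~\ref{lem:basic}, the family $\Nul=\{C\subseteq J'\mid I\perp C\}$ is an ideal.

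By (R3), there are disjoint open sets $U_q\supseteq J_q$ and $V_q\supseteq J\setminus J_q$. We enumerate $Q_G$ in type at most $\omega$. Let $O_q$ be the intersection of $U_q$ with the finitely many $V_{q'}$ such that $q'$ precedes $q$. The $O_q$ are pairwise disjoint open sets, and $J_q\subseteq O_q$.

Let $I'$ be a countably infinite subset of $I$. For $i\in I'$, we choose a clopen set $W_i$ with $W_i\cap(I\cup J)=\{i\}$. By enumerating $I'$ and subtracting the earlier sets, we make the $W_i$ pairwise disjoint. For $B\subseteq I'$, we write $W(B)=\bigcup_{i\in B}W_i$. We partition $I'$ into infinite sets $a_p$, one for each vertex $p$ of $G$, and write $a(q)=\bigcup_{p\in q}a_p$. We put
\[
E=\bigcup_{q\in Q_G}\bigl(O_q\cap W(a(q))\bigr)
\qquad\text{and}\qquad
\pi=(I',J',E).
\]
Since the $O_q$ are pairwise disjoint, and so are the $W_i$, we have
\begin{equation}\label{eq:cells}
W(B)\cap O_q\cap E=W(B\cap a(q))\cap O_q,\quad\text{for all }B\subseteq I'\text{ and }q\in Q_G.
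\end{equation}
We verify the two hypotheses of Lemma~\ref{lem:coding}.

For (a), let $B\subseteq a_p$ be infinite and let $C\subseteq J'$. Suppose $C\cap J(p)\in\Nul$. Then $B\perp_E(C\cap J(p))$. By \eqref{eq:cells}, the sets $W(B)$ and $\bigcup_{q\not\ni p}O_q$ witness $B\perp_E(C\setminus J(p))$. So $B\perp_E C$.

Conversely, suppose $U$ and $V$ witness $B\perp_E C$. The open sets $U\cap W(B)$ and $V\cap\bigcup_{q\ni p}O_q$ can meet only inside $E$. Hence they are disjoint, and $B\perp(C\cap J(p))$. By (R1), we conclude that $C\cap J(p)\in\Nul$.

For (b), let $B\subseteq I'$ be almost disjoint from every $a_p$. Then each $B\cap a(q)$ is finite. So $W(B\cap a(q))$ is a clopen set, and it misses $J$. Therefore
\[
V=\bigcup_{q\in Q_G}\bigl(O_q\setminus W(B\cap a(q))\bigr)
\]
is an open set containing $J'$. By \eqref{eq:cells}, we have $W(B)\cap V\cap E=\varnothing$. Thus $B\perp_E J'$.
\end{proof}

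\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Given $\varphi$, we compute a lattice sentence $\varphi^\circ$ that says: in every rich closed subspace there is a code $\pi$ with $\M(\pi)\models\varphi_0$.

Suppose $\varphi\in\SO(\aleph_0)$. By Lemmas~\ref{lem:so} and~\ref{lem:rich}, the sentence $\varphi^\circ$ holds for every Boolean space. In particular, it belongs to the ideal theory of $\mathcal{K}$.

Conversely, suppose $\varphi^\circ$ belongs to the ideal theory of $\mathcal{K}$. The basic plank is a rich closed subspace of the Stone space of a member of $\mathcal{K}$. So it has a code $\pi$ with $\M(\pi)\models\varphi_0$. By Lemmas~\ref{lem:ample} and~\ref{lem:so}, we have $\varphi\in\SO(\aleph_0)$.
\end{proof}

We can now answer Shelah's conjecture.

\begin{corollary}\label{cor:shelah}
Let $\lambda$ be an uncountable cardinal. The ideal theory of the Boolean algebras of cardinality less than $\lambda$ is decidable iff $\lambda=\aleph_1$. For $\lambda\ge\aleph_2$, it is not even definable in second-order arithmetic.
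\end{corollary}

\begin{proof}
The case $\lambda=\aleph_1$ is Rabin's theorem \cite{rabin}. If $\lambda\geq\aleph_2$, the class contains $\Pl$. We apply Theorem~\ref{thm:classes} and the undefinability of truth.
\end{proof}

\begin{corollary}\label{cor:free}
Let $\kappa$ be an infinite cardinal. The free Boolean algebra on $\kappa$ generators has a decidable ideal theory iff $\kappa=\aleph_0$. For uncountable $\kappa$, true second-order arithmetic reduces to its ideal theory.
\end{corollary}

\begin{proof}
For $\kappa=\aleph_0$, the free algebra is the unique non-trivial countable atomless algebra, so Rabin's theorem applies. For uncountable $\kappa$, it maps onto $\Pl$.
\end{proof}

\begin{remark}
The free algebra on $\aleph_1$ generators is atomless, and it embeds in the power set of $\omega$ by means of an independent family. The algebra $\Pl$ is superatomic. So we cannot repair (S) by restricting it to atomless algebras, to algebras of sets of natural numbers, or to superatomic algebras.
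\end{remark}

\section{Convergent Sequences meet Free Sequences}\label{sec:free}

Lemma~\ref{lem:all-graphs} holds for all planks, and not only for the basic one. We use this to obtain undecidability for a wide range of free products.

A sequence $(y_\alpha)_{\alpha<\omega_1}$ in a space is \emph{free} if, for each $\alpha$, the sets $\{y_\beta\mid\beta<\alpha\}$ and $\{y_\beta\mid\beta\ge\alpha\}$ have disjoint closures. The terms of a free sequence are distinct and form a discrete subspace. The sequence \emph{converges} to $y$ if each neighborhood of $y$ contains all but countably many of its terms.

\begin{theorem}[Juh\'asz and Szentmikl\'ossy \cite{juhasz}]\label{thm:js}
A compact Hausdorff space that contains a free sequence of length $\omega_1$ contains a convergent free sequence of length $\omega_1$.
\end{theorem}

\begin{theorem}\label{thm:products}
Suppose the Stone space of $\mathbb{A}$ contains a copy of $\omega+1$, and the Stone space of $\mathbb{B}$ contains a free sequence of length $\omega_1$. Then every class containing $\mathbb{A}\otimes\mathbb{B}$ has an undecidable ideal theory.
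\end{theorem}

\begin{proof}
By Theorem~\ref{thm:js}, the Stone space of $\mathbb{B}$ contains a convergent free sequence. Let $Y$ be the closure of the set of its terms. The terms are isolated in $Y$. So $(\omega+1)\times Y$ is a plank, and it is a closed subspace of the Stone space of $\mathbb{A}\otimes\mathbb{B}$.

Given a first-order sentence $\psi$ about graphs, we form a lattice sentence that says: for every code $\pi$ in every closed subspace, if $\M(\pi)$ is a graph, then it satisfies $\psi$. If $\psi$ holds in all graphs, this sentence holds for all Boolean spaces. Otherwise $\psi$ fails in a countable graph, and the sentence fails for $\mathbb{A}\otimes\mathbb{B}$, by Lemma~\ref{lem:all-graphs}. So the first-order theory of graphs, which is undecidable, reduces to the ideal theory of the class.
\end{proof}

\begin{corollary}
Let $\mathbb{A}$ be countably infinite. Suppose $\mathbb{B}$ contains a strictly increasing sequence of length $\omega_1$ or an uncountable independent set. Then $\mathbb{A}\otimes\mathbb{B}$ has an undecidable ideal theory. In particular, the lattice of open sets of the Tychonoff plank $(\omega+1)\times(\omega_1+1)$ is undecidable.
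\end{corollary}

\begin{proof}
The Stone space of $\mathbb{A}$ is infinite, compact and metrizable, so it contains a copy of $\omega+1$. Let $(b_\alpha)_{\alpha<\omega_1}$ be strictly increasing or independent in $\mathbb{B}$. In either case there is, for each $\beta<\omega_1$, an ultrafilter $y_\beta$ that contains $b_\alpha$ precisely when $\beta<\alpha$. These ultrafilters form a free sequence.
\end{proof}

\section{Questions and Outlook}

We have found the exact complexity of the ideal theory of $\Pl$. For the class of all algebras of size at most $\aleph_1$, we have only bounds. Its ideal theory lies above $\SO(\aleph_0)$, by Theorem~\ref{thm:classes}, and it obviously reduces to $\SO(\aleph_1)$.
\begin{enumerate}
\item Is the ideal theory of the Boolean algebras of size at most $\aleph_1$ equivalent to $\SO(\aleph_1)$?
\item Is the ideal theory of all Boolean algebras equivalent to the set of validities of full second-order logic?
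\end{enumerate}
The obstacle lies in the proof of Lemma~\ref{lem:rich}. Condition (R3) yields pairwise disjoint neighborhoods for countably many sets $J_q$, and we would need them for uncountably many.

Kat\v{e}tov \cite{katetov} proved that a compact Hausdorff space is metrizable if its cube is hereditarily normal. Since our coding draws on failures of normality, his theorem suggests a converse to Rabin's theorem for individual algebras.
\begin{enumerate}
\setcounter{enumi}{2}
\item Does $\mathbb{B}\otimes\mathbb{B}\otimes\mathbb{B}$ have an undecidable ideal theory for every uncountable $\mathbb{B}$?
\end{enumerate}

Finally, a plank contains a copy of $\omega+1$ and is not hereditarily normal. So our method does not reach the following cases.
\begin{enumerate}
\setcounter{enumi}{3}
\item What is the complexity of the ideal theory of the power set of $\omega$?
\item Is it consistent that the algebras of size at most $\aleph_1$ with hereditarily normal Stone spaces have a decidable ideal theory?
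\end{enumerate}

\end{document}
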